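\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\Lm}{\Lambda}
\newcommand{\G}{\mathbb{G}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Po}{\mathring{\Pi}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SL}{SL}

\title[Parametrizing the Lagrangian Grassmannian]{Parametrizing the Lagrangian Grassmannian\\ by Taking Fixed Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Reduced plabic graphs parametrize positroid varieties and their totally nonnegative cells. Karpman showed that mirror-symmetric plabic graphs do the same for projected Richardson varieties in the Lagrangian Grassmannian $\Lm(2n)$. We give a short proof of this theorem. The parametrization is obtained from the one in type $A$ by taking fixed points of an involution, and its positive part is identified with Lusztig's cell by connectedness. Reduced symmetric graphs are classified by sorting the trip permutation of one half. We also recover the linear equations for $\Lm(2n)$ and the posets which index its strata.
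\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Every partial flag variety is stratified by \emph{open projected Richardson varieties}. By work of Lusztig and Rietsch, each stratum meets the totally nonnegative part in a cell \cite{Lus94,Lus98,Rie99,Rie06}. For the Grassmannian, the strata are the open positroid varieties \cite{KLS13}, and they have coordinates coming from planar networks. Postnikov's \emph{boundary measurement map} identifies the positive edge weightings of a reduced plabic graph, up to gauge, with a cell \cite{Pos06}. Muller and Speyer proved that the nonzero complex weightings give an open torus in the corresponding stratum \cite{MS17}.

Karpman carried this picture over to the Lagrangian Grassmannian $\Lm(2n)\subseteq\Gr(n,2n)$ \cite{Kar18}. The graphs are now \emph{symmetric}: they are unchanged by a reflection of the disk followed by a reversal of colors. The main theorem of \cite{Kar18} has a complex half and a real half. The symmetric weightings of a reduced symmetric graph, up to symmetric gauge, map birationally to a projected Richardson variety of $\Lm(2n)$, and every such variety occurs. The positive symmetric weightings map isomorphically onto its totally nonnegative cell.

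The proof in \cite{Kar18} begins with special graphs. It compares the Marsh--Rietsch parametrizations \cite{MR04} in types $A$ and $C$, and encodes them by symmetric bridge graphs by adapting the main theorem of \cite{Kar16}. It then shows that any reduced symmetric graph can be moved to a bridge graph, and transports dimension and positivity along the moves.

In this paper we prove both halves directly for an arbitrary graph (Theorems \ref{complex} and \ref{real}). The variety $\Lm(2n)$ is the fixed locus of $L\mapsto L^\perp$, and the boundary measurement map turns reflection of weights into this involution. An equivariant open immersion restricts to an open immersion of fixed loci, and this gives the complex half. The image of the positive symmetric weightings is then a cell which contains Lusztig's cell as a closed subset of the same dimension, so the two coincide. No Deodhar components, Marsh--Rietsch parametrizations or symmetric bridge graphs are needed, and weights are never followed through a move.

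Reducedness is defined in \cite{Kar18} using symmetric moves only, so we must also show that it implies ordinary reducedness. The original argument is an induction on faces, with a case analysis of regions enclosed by trips. We observe that a square move on the axis conjugates the trip permutation of half the graph by a simple transposition. The problem then becomes one of sorting a list. The sorted list also gives the existence of a symmetric graph for each stratum, and its uniqueness up to moves.

Several ingredients come from earlier work. Cutting along the axis, the normal form with aligned trips, the symmetric spanning forest and the partition argument in Proposition \ref{strata} all appear in \cite{Kar18}. Karpman and Su found the effect of reflection on matchings and trips, and determined which nonnegative points come from symmetric weightings \cite{KS18}. Theirs is the closest precedent for our fixed point argument, and we claim no novelty for its positive-weight case. Folding has been used in total positivity since \cite{Lus94}. Barkley, Boretsky, Eur and Gao compare Lusztig positivity with Pl\"ucker positivity for all symplectic flag varieties, and record the classical formula \eqref{perp} \cite{BBEG}. Shevchenko treats rotational symmetry by a bridge construction \cite{She25}. Our sorting argument is in the spirit of partial conjugation in Coxeter groups \cite{He07}. We quote no result about symmetric graphs: the proof of the main theorem rests on the three theorems of Section \ref{back}, on which \cite{Kar18} also relies.

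Section \ref{back} fixes conventions and states those theorems. Section \ref{fixed} locates $\Lm(2n)$ and its strata inside $\Gr(n,2n)$. Section \ref{networks} classifies symmetric graphs and proves the complex half of the theorem, and Section \ref{positivity} proves the real half. Section \ref{index}, which is not needed for either, deduces the closure order and the indexing sets of \cite{Kar18}.

\section{Background}\label{back}

\subsection{Notation}
We write $[a,b]=\{a,\dots,b\}$ and $[b]=[1,b]$, and let $s_i$ be the transposition of $i$ and $i+1$. For $a\in[2n]$ and $I\subseteq[2n]$, put
\[a'=2n+1-a,\qquad R(I)=[2n]\setminus\{a'\mid a\in I\}.\]
Pl\"ucker coordinates are denoted $\Delta_I$, and $\Gr_{\ge0}(k,N)$ is the locus where they can all be chosen nonnegative. Subvarieties carry their reduced structure.

\subsection{Projected Richardson varieties}
Let $\mathcal G$ be a complex semisimple group with a pinning. This provides opposite Borel subgroups $B_\pm$ and one-parameter subgroups $y_i(t)$ for the negative simple roots. Let $W$ be the Weyl group, let $P\supseteq B_+$ be parabolic, and let $W^P$ be the set of minimal representatives of $W/W_P$. The open Richardson variety
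\[\mathring R_{u,w}=(B_-uB_+\cap B_+wB_+)/B_+\]
is nonempty exactly when $u\le w$. Let $\Q=\{(u,w)\mid w\in W^P,\ u\le w\}$. For $(u,w)\in\Q$, the image of $\mathring R_{u,w}$ in $\mathcal G/P$ is the \emph{open projected Richardson variety} $\Po_{u,w}$, with closure $\Pi_{u,w}$. We call the $\Po_{u,w}$ \emph{strata}.

Lusztig's $(\mathcal G/P)_{\ge0}$ is the closure, in the Euclidean topology, of the set of points $y_{i_1}(t_1)\cdots y_{i_l}(t_l)P$ with all $t_j>0$. For a stratum $\Po$, put $\Po_{\ge0}=\Po\cap(\mathcal G/P)_{\ge0}$. These are the sets parametrized in \cite{MR04} and used in \cite{Kar18}; see \cite[Section 6]{Rie06}.

\begin{thm}[{\cite{Lus98,Rie99}; see \cite[Sections 5--7]{Rie06} and \cite{KLS14}}]\label{LR}
The strata are irreducible and locally closed, they partition $\mathcal G/P$, and the closure of each is a union of strata. If a stratum $\Po$ has dimension $\delta$, then $\Po_{\ge0}$ is homeomorphic to $\RR^\delta$.
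\end{thm}

We need two cases, marked by superscripts $A$ and $C$. In type $A$ we take $\mathcal G=\SL(2n)$ with its triangular Borel subgroups, and $\mathcal G/P=\Gr(n,2n)$. The set $W^P$ consists of the permutations increasing on $[n]$ and on $[n+1,2n]$. The matrix $y_i^A(t)$ is the identity with an extra entry $t$ in position $(i+1,i)$.

In type $C$ we take the group $\Sp(2n)$ of the form
\[\langle x,y\rangle=\sum_{i=1}^{2n}(-1)^{i'}x_iy_{i'}.\]
Its subgroups $B_\pm$ and $P$ are the intersections of $\Sp(2n)$ with those of type $A$, and $\mathcal G/P$ is the variety $\Lm(2n)$ of Lagrangian subspaces. The Weyl group is
\[S_n^C=\{w\in S_{2n}\mid w(a')=w(a)'\text{ for all }a\},\]
and $W^P$ consists of its elements which increase on $[n]$. The pinning is given by $y_i^C(t)=y_i^A(t)y_{2n-i}^A(t)$ for $i<n$ and $y_n^C(t)=y_n^A(t)$.

\subsection{Plabic graphs}
A \emph{plabic graph} is a bipartite graph with black and white vertices, embedded in a disk, with $N$ vertices of degree one on the boundary circle, numbered clockwise. Every component must reach the boundary. There must also be a \emph{matching}, by which we mean a set of edges covering each internal vertex exactly once. A \emph{leaf} is an internal vertex of degree one, and a \emph{lollipop} is a leaf adjacent to the boundary.

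There are two reversible \emph{moves}. The first contracts the two edges at a bivalent vertex; next to the boundary, it deletes the vertex and recolors the boundary vertex. The second is the \emph{square move}. Up to moves of the first kind, it reverses the colors around a square face with four trivalent vertices, and puts a bivalent vertex on each of the four outgoing edges. As usual, moves may not create leaves or alter lollipops. A graph is \emph{reduced} if no sequence of moves produces parallel edges or a leaf other than a lollipop. These are the two configurations to which Postnikov's reductions apply.

A \emph{trip} is a walk which turns maximally left at white vertices and maximally right at black ones, continued until it closes up or has both ends on the boundary. The trip starting at the boundary vertex $a$ ends at $\pi_G(a)$. In a reduced graph each fixed point of $\pi_G$ is a lollipop, and we give it the color of that lollipop. This makes $\pi_G$ a \emph{decorated permutation}. A decorated permutation $\pi$ is equivalent to its \emph{bounded affine permutation} $f$. This is the bijection of $\mathbb Z$ with
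\[f(a+N)=f(a)+N,\qquad f(a)\equiv\pi(a)\pmod N,\qquad a\le f(a)\le a+N,\]
where $f(a)=a$ at black fixed points and $f(a)=a+N$ at white ones.

To add a \emph{bridge} at $i$, place a white vertex on the edge at $i$ and a black vertex on the edge at $i+1$, each adjacent to the boundary, and join them. A lollipop at $i$ or $i+1$ is itself used as the end of the bridge. We insert bivalent vertices and recolor boundary vertices to keep the graph bipartite. Suppose no lollipop is involved. By the turning rule, the bridge changes the trip permutation from $\pi$ to $\pi s_i$, while a bridge with the opposite colors changes it to $s_i\pi$.

\begin{thm}[{\cite{Pos06}; see also \cite{Lam16,FWZ}}]\label{post}\leavevmode
\begin{enumerate}
\item A plabic graph is reduced if and only if all its leaves are lollipops, no trip is closed, no trip except that of a lollipop uses an edge twice, and no two trips pass through two common edges in the same order.
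\item The map $G\mapsto\pi_G$ is a bijection from move classes of reduced graphs to decorated permutations.
\item Let $G$ be reduced, with bounded affine permutation $f$, and let $f(i)>f(i+1)$. Adding a bridge at $i$ gives a reduced graph with bounded affine permutation $fs_i$.
\end{enumerate}
\end{thm}

\subsection{Boundary measurements}
Let $G$ have edge set $E$ and internal vertex set $V$, and write $\G=\CC^\times$. For a matching $M$, let $\partial M$ consist of the black boundary vertices which $M$ covers and the white ones which it does not. Its size $k$ is independent of $M$. For a weighting $t\in\G^E$, the point $\partial_G(t)$ is defined by
\[\Delta_I(\partial_G(t))=\sum_{\partial M=I}\ \prod_{e\in M}t_e .\]
An element $g$ of the \emph{gauge group} $\G^V$ multiplies the weight of each edge at $v$ by $g_v$. This does not change $\partial_G(t)$.

The strata of the Grassmannians $\Gr(k,N)$, for $0\le k\le N$, are the open positroid varieties. They are indexed by decorated permutations of $[N]$ \cite{KLS13}, and we write them as $\Po^A_\pi$.

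\begin{thm}\label{meas}
Let $G$ be reduced, with decorated permutation $\pi$.
\begin{enumerate}
\item The map $\partial_G$ induces an open immersion $\G^E/\G^V\to\Po^A_\pi$ \cite[Section 7]{MS17}.
\item The positive weightings map onto $\Po^A_\pi\cap\Gr_{\ge0}(k,N)$ \cite{Pos06,PSW09}.
\end{enumerate}
\end{thm}

\section{Equations and strata for $\Lm(2n)$}\label{fixed}

Let $\sigma$ be the involution of $\Gr(n,2n)$ which sends $L$ to its symplectic complement $L^\perp$. Its fixed locus is $\Lm(2n)$.

\begin{prop}\label{linear}
For $L\in\Gr(n,2n)$ we have, up to a common scalar,
\begin{equation}\label{perp}\Delta_I(\sigma L)=\Delta_{R(I)}(L).\end{equation}
Moreover, $L\in\Lm(2n)$ if and only if $\Delta_I(L)=\Delta_{R(I)}(L)$ for all $I$.
\end{prop}

\begin{proof}
The complement of $L$ for the dot product has Pl\"ucker coordinates $(-1)^{\sum_{j\in J}j}\Delta_{[2n]\setminus J}(L)$. We obtain $L^\perp$ from it by multiplying the $j$th coordinate by $(-1)^j$ and then reversing the order of the coordinates. The first step cancels the signs. The second replaces each $j$ by $j'$, at the cost of a sign independent of $J$. This proves \eqref{perp}.

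Hence $L$ is Lagrangian exactly when its Pl\"ucker vector is an eigenvector of the linear involution induced by $R$. The eigenvalue $\pm1$ is constant on the connected variety $\Lm(2n)$. It is $1$ at the span of the first $n$ basis vectors, since $R([n])=[n]$.
\end{proof}

\begin{prop}\label{strata}
The strata of $\Lm(2n)$ are the nonempty intersections of $\Lm(2n)$ with strata of $\Gr(n,2n)$. More precisely, $\Q^C\subseteq\Q^A$, and $\Po^C_{u,w}=\Po^A_{u,w}\cap\Lm(2n)$ for $(u,w)\in\Q^C$.
\end{prop}

\begin{proof}
Let $(u,w)\in\Q^C$. The inclusions of Borel subgroups give $\mathring R^C_{u,w}\subseteq\mathring R^A_{u,w}$, so $u\le w$ in $S_{2n}$. Since $w$ increases on $[n]$, it also increases on $[n+1,2n]$. Thus $(u,w)\in\Q^A$ and $\Po^C_{u,w}\subseteq\Po^A_{u,w}$. The sets on the left cover $\Lm(2n)$, while the strata of $\Gr(n,2n)$ are disjoint. The result follows.
\end{proof}

\section{Boundary measurements of symmetric graphs}\label{networks}

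\subsection{Mirror images}
Let $r$ be the reflection of the disk in a diameter $d$, with the boundary vertices $1,\dots,n$ to the right of $d$ and $r(a)=a'$. For a plabic graph $G$ with $2n$ boundary vertices, let $G^*$ be $r(G)$ with its colors reversed. A weighting $t$ of $G$ gives a weighting $r(t)$ of $G^*$.

Reflecting and recoloring each reverse the turning rule, so $r$ takes trips of $G$ to trips of $G^*$. If $G$ is reduced with decorated permutation $\pi$, then $G^*$ is reduced with decorated permutation $\pi^*$. Here $\pi^*(a')=\pi(a)'$, and the colors of fixed points are reversed.

\begin{lem}\label{mirror}
Let $G$ be a reduced graph for a stratum $\Po^A_\pi$ of $\Gr(n,2n)$. Then
\[\partial_{G^*}(r(t))=\sigma(\partial_G(t))\quad\text{for all }t\in\G^E,\qquad\text{and}\qquad\sigma(\Po^A_\pi)=\Po^A_{\pi^*}.\]
\end{lem}

\begin{proof}
Reflection is a weight-preserving bijection on matchings, and $\partial(r(M))=R(\partial M)$ because the boundary colors are reversed. With \eqref{perp}, this gives the first identity. Taking closures of images, we get $\sigma(\Pi^A_\pi)=\Pi^A_{\pi^*}$. So $\sigma$ permutes the closures of the strata. The second identity follows, since each stratum is its closure minus all smaller closures.
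\end{proof}

\begin{defn}[\cite{KS18,Kar18}]
A plabic graph $G$ is \emph{symmetric} if $G^*=G$ and no vertex lies on $d$. A weighting or gauge transformation of $G$ is \emph{symmetric} if it is fixed by $r$. These form subgroups $\G^E_C\subseteq\G^E$ and $\G^V_C\subseteq\G^V$.
\end{defn}

In a symmetric graph, an edge which crosses $d$ is its own mirror image, and joins some $v$ to $r(v)$. Also $k=n$, since $\partial(r(M))=R(\partial M)$.

\subsection{Sorting half of a symmetric graph}\label{sorting}
The \emph{symmetric moves} of \cite{Kar18} are the following.
\begin{enumerate}
\item[(S1)] Perform a move on one side of $d$, and its mirror image on the other.
\item[(S2)] Insert or delete a pair of bivalent vertices $v,r(v)$ on an edge crossing $d$.
\item[(S3)] Perform a square move at a face bisected by $d$.
\end{enumerate}
Each is a composition of ordinary moves. We call two symmetric graphs \emph{equivalent} if they are related by symmetric moves. We call $G$ \emph{symmetrically reduced} if no equivalent graph has parallel edges or a leaf other than a lollipop. Up to (S2), these are the configurations to which the symmetric reductions of \cite{Kar18} apply. In that paper, symmetrically reduced graphs are called reduced, and reduced symmetric graphs are called strongly reduced.

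Suppose $m$ edges of $G$ cross $d$. Cutting along $d$ and keeping the right side gives a plabic graph $H$, the \emph{half} of $G$. It has $N=n+m$ boundary vertices, and those on $d$ form the interval $D=[n+1,N]$. We recover $G$ as the \emph{double} of $H$, by gluing $H$ to its recolored mirror image along $D$. Throughout, $\rho$ denotes the trip permutation of $H$. We say that $H$ and $\rho$ are \emph{sorted} if
\[n\ge\rho(n+1)>\rho(n+2)>\dots>\rho(N).\]

Every move on $H$ doubles to a move (S1) or (S2). Hence if $G$ is symmetrically reduced, then $H$ is reduced, and we write $h$ for its bounded affine permutation. In this case $\rho$ has no fixed point in $D$, since a lollipop there would double to a component missing the boundary.

\begin{lem}\label{flip}
Let $G$ be symmetrically reduced. Suppose $i,i+1\in D$ and $h(i)<h(i+1)$. Then $\rho(i)\ne i+1$ and $\rho(i+1)\ne i$, and $G$ is equivalent to a graph whose half has trip permutation $s_i\rho s_i$.
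\end{lem}

\begin{proof}
As $D$ contains no fixed point, we have $i+1\le h(i)<h(i+1)\le i+N$. So $hs_i$ is a bounded affine permutation; let $H_0$ be a reduced graph for it. By parts (2) and (3) of Theorem \ref{post}, we may assume that $H$ is $H_0$ with a bridge at $i$.

The bridge, its mirror image and the two edges crossing $d$ at $i$ and $i+1$ bound a square face of $G$. If an end $v$ of the bridge were bivalent, deleting $v$ and $r(v)$ by (S2) would leave parallel edges. So $H_0$ has no lollipop at $i$ or $i+1$. That is, $\rho s_i$ fixes neither point, which is the first claim. All four corners of the square are therefore trivalent, and (S3) applies. Up to bivalent vertices, the new half is $H_0$ with a bridge of the opposite colors. Its trip permutation is $s_i(\rho s_i)$.
\end{proof}

\begin{prop}\label{sort}
Every symmetrically reduced graph is equivalent to one whose half is sorted.
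\end{prop}

\begin{proof}
We first show that $\rho(D)\subseteq[n]$ for every graph in the equivalence class. Suppose not. Choose a graph in the class, and $a,b\in D$ with $\rho(a)=b$, so that $|a-b|$ is as small as possible. We know that $a\ne b$.

If $a<b$, then $h(a)=b<h(a+1)$, since otherwise $\rho(a+1)\in[a+1,b]$, against minimality. By Lemma \ref{flip} with $i=a$, we have $b\ne a+1$, and the half of an equivalent graph has a trip from $a+1$ to $b$.

If $a>b$, then $h(a-1)<b+N=h(a)$, since otherwise $\rho(a-1)\in[b,a-1]$. By Lemma \ref{flip} with $i=a-1$, we have $b\ne a-1$, and the half of an equivalent graph has a trip from $a-1$ to $b$. Both cases contradict minimality.

Thus $\rho(D)\subseteq[n]$, and $h=\rho+N$ on $D$. Whenever two adjacent entries of the list $\rho(n+1),\dots,\rho(N)$ are increasing, Lemma \ref{flip} exchanges them and leaves the other entries alone. Finitely many exchanges sort the list.
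\end{proof}

\begin{lem}\label{double}
The double $G$ of a sorted reduced graph $H$ is a reduced symmetric plabic graph.
\end{lem}

\begin{proof}
We first recall why two trips $S$ and $T$ of $H$ starting at $i<j$ in $D$ share no edge. Draw them in the usual way, as simple curves which cross at the midpoints of their common edges. If they meet, then by Theorem \ref{post}(1) the first crossing on $S$ is the last on $T$. Smoothing that crossing gives disjoint curves from $i$ to $\rho(j)$ and from $j$ to $\rho(i)$. This is impossible in a disk, because $\rho(j)<\rho(i)<i<j$.

Since $\rho(D)\subseteq[n]$, a trip of $G$ which crosses $d$ continues to the boundary without crossing again. So each trip of $G$ consists of at most one trip from each side. It follows that no trip is closed, that every component reaches the boundary, and that only lollipop trips repeat an edge. All leaves of $G$ are lollipops, and a matching of $H$ doubles to a matching of $G$.

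Suppose two trips pass through an edge $e_1$ and later through an edge $e_2$. Both sides are reduced, so $e_1$ and $e_2$ lie strictly on opposite sides of $d$. Then both trips reach $e_2$ after crossing $d$, which contradicts the first paragraph or its mirror image. Hence $G$ is reduced by Theorem \ref{post}(1).
\end{proof}

\begin{thm}\label{graphs}
A symmetric plabic graph is symmetrically reduced if and only if it is reduced. The map $G\mapsto\pi_G$ is a bijection from equivalence classes of such graphs to decorated permutations of $[2n]$ with $\pi=\pi^*$.
\end{thm}

\begin{proof}
Symmetric moves are compositions of ordinary moves, so reduced implies symmetrically reduced. Proposition \ref{sort} and Lemma \ref{double} give the converse.

Let $G$ be reduced with sorted half, let $\pi=\pi_G$, and put $a_j=\rho^{-1}(n+j)$. The trip from $a_j$ crosses $d$ at $n+j$ and then follows the mirror image of the trip of $H$ from $n+j$. Therefore
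\begin{equation}\label{half}
\rho(a_j)=n+j,\qquad\rho(n+j)=\pi(a_j)',\qquad\rho(a)=\pi(a)\ \text{ for all other }a\in[n],
\end{equation}
with the same colors at fixed points. Here $a_1,\dots,a_m$ are the elements $a\in[n]$ with $\pi(a)>n$, and sortedness says that $\pi(a_1)<\dots<\pi(a_m)$. So $\pi$ determines $\rho$. By Theorem \ref{post}(2) it determines $H$ up to moves, and hence $G$ up to equivalence.

Conversely, let $\pi=\pi^*$, and define the $a_j$ and $\rho$ from $\pi$ by these rules. The values $\pi(a_j)'=\pi(a_j')$ are exactly the elements of $[n]\setminus\pi([n])$, so \eqref{half} defines a sorted decorated permutation. Choose a reduced graph for it. By Lemma \ref{double} its double is reduced, and by \eqref{half} the double has decorated permutation $\pi$.
\end{proof}

\subsection{Parametrizing the strata}
For a symmetrically reduced graph $G$, put $\Po^C_G=\Po^A_{\pi_G}\cap\Lm(2n)$, and let $\Pi^C_G$ be its closure.

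\begin{lem}\label{slice}
Let $G$ be symmetric and reduced. There is an $r$-stable set of edges $F$ such that, for $\mathbb T=\{t\in\G^E\mid t_e=1\text{ for all }e\in F\}$, the gauge action
\[\G^V\times\mathbb T\longrightarrow\G^E\]
is an isomorphism of tori. It commutes with $r$ and is a bijection on positive points.
\end{lem}

\begin{proof}
No trip crosses $d$ twice. Otherwise the trip and its mirror image, which starts at a different boundary vertex, would pass through two common edges in the same order. So from any vertex, following a trip either forwards or backwards, we reach the boundary without crossing $d$. We can therefore choose a forest to the right of $d$ which spans the vertices on that side and has one boundary vertex in each component. Let $F$ be its union with its mirror image.

Given $t\in\G^E$, work along $F$ away from the boundary. At each internal vertex, exactly one value of the gauge gives weight $1$ to the edge by which we arrived. This value is a Laurent monomial in $t$, which proves the lemma.
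\end{proof}

\begin{thm}\label{complex}
Let $G$ be a symmetrically reduced graph. Then $\Po^C_G$ is an open projected Richardson variety of $\Lm(2n)$, and every one arises in this way. The map $\partial_G$ induces an isomorphism from the torus $\G^E_C/\G^V_C$ onto a dense open subset of $\Po^C_G$. In particular it is birational to $\Pi^C_G$.
\end{thm}

\begin{proof}
By Theorem \ref{graphs}, $G$ is reduced. Taking fixed points in Lemma \ref{slice} gives
\begin{equation}\label{split}\G^V_C\times\mathbb T^r\cong\G^E_C.\end{equation}
So $\G^E_C/\G^V_C\cong\mathbb T^r$, a torus with one coordinate for each $r$-orbit in $E\setminus F$.

By Theorem \ref{meas}(1), $\partial_G$ maps $\mathbb T$ isomorphically onto an open subset $U$ of $\Po^A_{\pi_G}$. For $t\in\mathbb T$, Lemma \ref{mirror} and injectivity give
\begin{equation}\label{key}
\partial_G(t)\in\Lm(2n)\iff\partial_G(r(t))=\partial_G(t)\iff r(t)=t.
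\end{equation}
Hence $\partial_G$ maps $\mathbb T^r$ isomorphically onto $U\cap\Lm(2n)$, which is a nonempty open subset of $\Po^C_G$. By Proposition \ref{strata}, $\Po^C_G$ is a stratum. It is therefore irreducible, and the open subset is dense.

Finally, any stratum of $\Lm(2n)$ has the form $\Po^A_\pi\cap\Lm(2n)$. Its points are fixed by $\sigma$, so $\pi=\pi^*$ by Lemma \ref{mirror}. Theorem \ref{graphs} supplies a graph with $\pi_G=\pi$.
\end{proof}

\section{Totally nonnegative cells in $\Lm(2n)$}\label{positivity}

We write $(\G^E_C)_{>0}$ and $(\G^V_C)_{>0}$ for the subgroups with positive real coordinates.

\begin{thm}\label{real}
Let $G$ be a symmetrically reduced graph. Then $\partial_G$ induces an isomorphism of semi-algebraic sets
\[(\G^E_C)_{>0}/(\G^V_C)_{>0}\ \cong\ (\Po^C_G)_{\ge0}.\]
Moreover, $(\Po^C_G)_{\ge0}=\Po^C_G\cap\Gr_{\ge0}(n,2n)$, and so $\Lm(2n)_{\ge0}=\Lm(2n)\cap\Gr_{\ge0}(n,2n)$.
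\end{thm}

\begin{proof}
Put $X=\Po^C_G\cap\Gr_{\ge0}(n,2n)$ and $\delta=\dim\Po^C_G=\dim\mathbb T^r$. By \eqref{split}, the quotient on the left is the positive part $\mathbb T^r_{>0}\cong\RR_{>0}^\delta$. By Theorem \ref{meas}(2) and Lemma \ref{slice}, each point of $X$ equals $\partial_G(t)$ for some positive $t\in\mathbb T$, and $t$ is symmetric by \eqref{key}. So the isomorphism of Theorem \ref{complex} restricts to a semi-algebraic homeomorphism $\mathbb T^r_{>0}\to X$.

It remains to show that $X$ is Lusztig's cell $Y=(\Po^C_G)_{\ge0}$. For $t>0$, all minors of the matrices $y_i^C(t)$ are nonnegative. Hence $\Lm(2n)_{\ge0}\subseteq\Gr_{\ge0}(n,2n)$, and $Y=X\cap\Lm(2n)_{\ge0}$ is a closed subset of $X$. Both $X$ and $Y$ are homeomorphic to $\RR^\delta$, the latter by Theorem \ref{LR}. By invariance of domain, $Y$ is also open in $X$. Since $X$ is connected, $Y=X$. The last assertion follows by taking the union over all strata.
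\end{proof}

The cells of $\Gr_{\ge0}(n,2n)$ are its nonempty matroid strata \cite{Pos06}, so the same is now true of $\Lm(2n)_{\ge0}$.

\section{Indexing the strata of $\Lm(2n)$}\label{index}

To compare closure orders we use the following general facts, collected in \cite[Sections 2.2, 2.4 and 4.1]{HL15}. For $(u,w),(x,y)\in\Q$, we have $\Po_{x,y}\subseteq\Pi_{u,w}$ if and only if
\begin{equation}\label{order}u\le xz\quad\text{and}\quad yz\le w\qquad\text{for some }z\in W_P.\end{equation}
For $x,u,z\in W$, the set $\{v^{-1}u\mid v\le x\}$ has a least element. The set $\{v_1v_2\mid v_1\le x,\ v_2\le z\}$ has a greatest element $x*z$, which equals $xv$ for some $v\le z$. The next proof follows the use of these operations in \cite[Proposition 2.1]{HL15}.

\begin{prop}\label{closure}
For $(u,w)\in\Q^C$ we have $\Pi^C_{u,w}=\Pi^A_{u,w}\cap\Lm(2n)$.
\end{prop}

\begin{proof}
The group $S_n^C$ is the fixed subgroup of the automorphism $s_i\mapsto s_{2n-i}$ of $S_{2n}$, and carries the induced Bruhat order \cite[Section 8.1]{BB05}. Let $(x,y)\in\Q^C$, and suppose $z\in S_n\times S_n$ satisfies \eqref{order}. By Proposition \ref{strata}, it suffices to find such an element in $S_n^C$.

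Let $z_1$ be the least element of $\{v^{-1}u\mid v\le x\}$, and write $x*z_1=xz_2$, so that $z_2\le z_1$ and $u\le xz_2$. Since $u\le xz$, the subword property gives $u=v_1v_2$ with $v_1\le x$ and $v_2\le z$. Hence $z_2\le z_1\le z$. It follows that $z_2\in S_n\times S_n$ and, as $y\in W^P$, that $yz_2\le yz\le w$. Finally, $z_2$ was defined from $u$ and $x$ using only the group law and the Bruhat order. So it is fixed by the automorphism.
\end{proof}

\begin{thm}
The projected Richardson varieties of $\Lm(2n)$ are in bijection with each of the following.
\begin{enumerate}
\item The set $\Q^C$, or equivalently the type $B$ Le-diagrams in a staircase of size $n$.
\item Equivalence classes of symmetrically reduced graphs with $2n$ boundary vertices.
\item Bounded affine permutations $f$ of period $2n$ with $f(a')=4n+1-f(a)$ for $a\in[2n]$.
\item Positroids of rank $n$ on $[2n]$ whose set of bases is stable under $R$.
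\item Grassmann necklaces $(I_1,\dots,I_{2n})$ with $R(I_i)=I_{i'+1}$, indices modulo $2n$.
\end{enumerate}
Reverse inclusion of varieties corresponds to the orders which \textup{(1)}, \textup{(3)}, \textup{(4)} and \textup{(5)} inherit from type $A$.
\end{thm}

\begin{proof}
The set $\Q^C$ indexes the strata by definition, and Lam and Williams encode it by Le-diagrams \cite{LW08}. By Theorems \ref{graphs} and \ref{complex}, the strata correspond to (2), and to the decorated permutations with $\pi=\pi^*$. Written in terms of $f$, this condition is (3).

By Lemma \ref{mirror}, the condition $\pi=\pi^*$ says that $\sigma$ preserves the positroid cell of $\pi$. By \eqref{perp}, $\sigma$ acts on positroids by $R$, which gives (4). A positroid is determined by its necklace, whose $i$th term is the least basis in the Gale order $\le_i$ starting at $i$. Reflection and complementation each reverse Gale orders, so $R$ carries $\le_i$ to $\le_{i'+1}$. This gives (5).

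In type $A$, each of the orders in question is reverse inclusion of positroid varieties \cite{Pos06,KLS13}. The last claim therefore follows from Proposition \ref{closure}.
\end{proof}

\end{document}
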